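# COORDINATES FOR THE LIE SUPERALGEBRAS GRADED BY THE ROOT SYSTEM A(1,1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We coordinatize the Lie superalgebras graded by the root system of $\mathfrak{psl}_{2,2}$, which completes the coordinatization in type A$(m,n)$. The coordinates carry a commutative product and three brackets, and they include both associative and Poisson superalgebras. We also determine the central covers and the simple superalgebras in this class.

## §1. Introduction

The theory of root-graded Lie algebras ([BM], [BZ]) recovers a Lie algebra, up to its center, from an algebra of coordinates. Benkart and Elduque extended this theory to the superalgebras of type A$(m,n)$. Let $\mathfrak g$ be a split simple Lie superalgebra of that type over a field $\mathbb F$ of characteristic zero, with Cartan subalgebra $\mathfrak h$ and root system $\Delta$.

**Definition 1.1.** ([BE, Defn. 1.2]) *A Lie superalgebra $L$ is* **$\Delta$-graded** *if*

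(i) *$\mathfrak g$ is a subsuperalgebra of $L$;*

(ii) *$L$ is the sum of its $\mathfrak h$-weight spaces $L_\mu$, $\mu\in\Delta\cup\{0\}$;*

(iii) *$L_0=\sum_{\mu\in\Delta}[L_\mu,L_{-\mu}]$.*

When $m=n$, Benkart, Elduque and Martínez [BEM] allow a cover (a perfect central extension) $\tilde{\mathfrak g}$ of $\mathfrak g$ in (i), with $\mathfrak h$ lifted to $[\tilde{\mathfrak g}_{\bar0},\tilde{\mathfrak g}_{\bar0}]$. We then call $L$ **graded in the wide sense**. We call it **centrally graded** if, in addition, the center of $\tilde{\mathfrak g}$ is central in $L$. Every $\Delta$-graded Lie superalgebra is centrally graded.

For $m\ne n$, the main theorem of [BE] (Theorem 3.10 and Corollary 3.12 there) says that $L$ agrees modulo centers with $\mathfrak{sl}_{m+1,n+1}(R)$, for a unital associative superalgebra $R$. For $m=n$, that paper treats only completely reducible $L$. The restriction was removed in [BEM], where associative coordinates are obtained for $n\ge2$.

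For $n=1$, [BEM] shows that $L$ is a cover of the Tits–Kantor–Koecher superalgebra of a Jordan superalgebra containing $M_{1,1}(\mathbb F)^+$ with the same unit. It remains to say what these Jordan superalgebras are. The bimodules over $M_{1,1}(\mathbb F)^+$ are described in [MS] and [KS], and related coordinatization theorems appear in [LLS] and [SU]. To our knowledge, no coordinates have been found for A$(1,1)$. We show that they are the following objects.

**Definition 1.2.** *A* **net superalgebra** *is a unital supercommutative superalgebra $A$, not necessarily associative, with three even superanticommutative brackets $[\,,\,]_+$, $[\,,\,]_0$, $[\,,\,]_-$ such that*

(N1) *each map $[a,\cdot\,]_i$ is a superderivation of the product and of all three brackets;*

(N2) $(ab)c-a(bc)=[b,[a,c]_0]_0-[b,[a,c]_+]_-$.

If only $[\,,\,]_0$ is nonzero, this is an associative superalgebra with product $ab+[a,b]_0$. If only $[\,,\,]_+$ is nonzero, it is a Poisson superalgebra.

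Our main result, Theorem 4.6, classifies all centrally A$(1,1)$-graded Lie superalgebras by net superalgebras, with no assumption of complete reducibility. It describes their centers as well. The simple ones fall into three families (Theorem 5.1). We do not coordinatize the remaining superalgebras graded in the wide sense, but Theorem 6.1 shows that they behave differently. The proof has four steps.

**Procedure 1.3.**

1. Decompose the Jordan superalgebra of $L$ as $M_{1,1}(\mathbb F)^+\otimes A$.
2. Compute its product and derive (N1) and (N2).
3. Realize free net superalgebras inside associative ones, which gives the converse.
4. Compute the universal cover.

The Jordan reduction in Step 1 is that of [BEM]. Step 3 adapts Shestakov's use of the Poincaré–Birkhoff–Witt theorem for Poisson superalgebras [S]. The one-bracket form of Definition 1.2 is due to Livernet and Loday (see [MR]).

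Formulas are written for even elements of $A$. They are multilinear in those elements, so the general formulas, with the usual signs, follow on extending scalars to a Grassmann algebra. Associative products are denoted by $*$.

## §2. The module structure of A(1,1)-graded Lie superalgebras

From now on $\mathfrak g=\mathfrak{psl}_{2,2}$. The Jordan superalgebra $S=M_{1,1}(\mathbb F)^+$ has even basis $1$, $h=E_{1,1}-E_{2,2}$ and odd basis $x=E_{1,2}$, $y=2E_{2,1}$. Let $T=\mathbb Fx\oplus\mathbb Fy$, and let $\omega$ be the alternating form on $T$ with $\omega(x,y)=1$. Then
$$h^2=1,\qquad hT=0,\qquad st=\omega(s,t)h\quad(s,t\in T).$$

Let $J$ be a unital Jordan superalgebra, with left multiplications $\ell_p$. An even super skew symmetric bilinear map $\beta$ on $J$ is *cyclic* if
$$\beta(pq,r)=\beta(p,qr)+(-1)^{\bar p\bar q}\beta(q,pr).\tag{2.1}$$
Up to sign, this condition is symmetric in $p,q,r$. The operators $D_{p,q}=[\ell_p,\ell_q]$ are superderivations, and $D$ is cyclic. Write $\{\,,\,\}:J\times J\to\{J,J\}$ for the universal cyclic map.

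We use the following form of Tits' construction ([T], [BZ], [ABG]; for superalgebras see [BEM], [MZZ]). The space $\widehat{\mathcal T}(J)=(\mathfrak{sl}_2\otimes J)\oplus\{J,J\}$ is a Lie superalgebra in which
$$[X\otimes p,Y\otimes q]=[X,Y]\otimes pq+2\operatorname{tr}(XY)\{p,q\}\tag{2.2}$$
and $\{p,q\}$ acts through $D_{p,q}$. Its center is the kernel of $\{J,J\}\to\operatorname{Der}J$. The quotient $\mathcal T(J)$ by the center is simple if and only if $J$ is simple. Conversely, suppose a Lie superalgebra contains $\mathfrak{sl}_2$, is a sum of adjoint and trivial $\mathfrak{sl}_2$-modules, and is generated by the adjoint ones. Then it is $\widehat{\mathcal T}(J)/C$ for some $J$ and some graded central subspace $C$.

We identify $\mathfrak g$ with $\mathcal T(S)$. Then $\mathfrak h$ is spanned by $H\otimes e_\pm$, where $H=\operatorname{diag}(1,-1)$ and $e_\pm=\frac12(1\pm h)$. The roots are $\pm2\varepsilon_+$, $\pm2\varepsilon_-$ and $\pm\varepsilon_+\pm\varepsilon_-$.

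If $J$ contains $S$ with the same unit, its Peirce decomposition is $J=J_+\oplus M\oplus J_-$, where $\ell_h$ has eigenvalues $1,0,-1$ respectively. Put $N=J_+\oplus J_-$. Then $J=N\oplus M$ is a $\mathbb Z_2$-grading, $J_\pm^2\subseteq J_\pm$, and $J_+J_-=0$.

The first assertion of the next lemma is from [BEM].

**Lemma 2.3.** *The Lie superalgebras that are A$(1,1)$-graded in the wide sense are the quotients $L=\widehat{\mathcal T}(J)/C$, where $J$ contains $S$ with the same unit and $C$ is central. The grading is central if and only if*
$$\ell_s\ell_t+\ell_t\ell_s=0\ \text{ on }J\qquad(s,t\in T).\tag{2.4}$$
*Moreover, $\tilde{\mathfrak g}=\mathfrak g$ if and only if $\{T,T\}\subseteq C$.*

*Proof.* Let $L$ be graded in the wide sense. The element $H\otimes1$ has eigenvalues $0,\pm2$, so $L$ is a sum of adjoint and trivial modules for $\mathfrak{sl}_2\otimes1$. The adjoint ones generate an ideal containing $\tilde{\mathfrak g}$. This ideal contains every root space, so it equals $L$ by (iii). Hence $L=\widehat{\mathcal T}(J)/C$, and $\tilde{\mathfrak g}$ is the image of $\widehat{\mathcal T}(S)$.

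Conversely, $E_{1,2}\otimes J$ has weights $2\varepsilon_+$, $\varepsilon_++\varepsilon_-$, $2\varepsilon_-$, and $E_{2,1}\otimes J$ has the opposite weights. Their bracket spans the rest of $L$. The weights $\pm2(\varepsilon_+-\varepsilon_-)$ do not occur, because $J_+J_-=0$ and, by (2.1) with $p=e_+$, also $\{J_+,J_-\}=0$. This gives (ii) and (iii).

Finally, $\{S,S\}=\{h,T\}+\{T,T\}$. On $S$ we have $D_{s,t}=0$, while $D_{h,s}\ne0$ for $s\neq0$. So the center of $\tilde{\mathfrak g}$ is the image of $\{T,T\}$, and the last two assertions follow. $\square$

Taking $p=q=1$, then $p=q=h$, and then $p=h$ in (2.1), we find for every cyclic $\beta$, all $n,n'\in N$ and all $m\in M$ that
$$\beta(1,J)=\beta(h,N)=0,\qquad\beta(hn,n')=\beta(n,hn'),\qquad\beta(hn,m)=\beta(h,nm).\tag{2.5}$$

**Proposition 2.6.** *Assume (2.4), and let $A=\{a\in N\mid T(ha)=0\}$. Then $A$ is a unital subsuperalgebra of $J$, and $m\otimes a\mapsto ma$ is a bijection $S\otimes A\to J$. For $a\in A$, the operator $\ell_a$ supercommutes with $\ell_S$, and*
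$$t(ha)=0,\qquad s(ta)=\omega(s,t)\,ha.\tag{2.7}$$

*Proof.* By (2.4), $\ell_s\ell_t=\omega(s,t)\ell_x\ell_y$, and every product of three operators from $\ell_T$ vanishes. Let $\varphi$ and $\eta$ be the restrictions of $\ell_x\ell_y$ and $\ell_h$ to $N$. Then $\varphi^2=0$, $\eta^2=1$ and $T\varphi(N)=0$.

The odd derivation $\partial_s=D_{h,s}$ satisfies $\partial_sn=-s(hn)$ on $N$ and $\partial_sm=h(sm)$ on $M$. Since $\partial_xy=1$, we have $\partial_x\ell_y+\ell_y\partial_x=\mathrm{id}$. On $N$ and on $M$ this reads
$$\eta\varphi+\varphi\eta=1,\qquad m=y(h(xm))-x(h(ym)).$$

The first relation shows that $\eta\varphi$ and $\varphi\eta$ are complementary projections, interchanged by conjugation with $\eta$. An element $a\in\ker\varphi\eta$ satisfies $\varphi a=ha$, and therefore (2.7). Hence $A=\ker\varphi\eta$ and $N=A\oplus hA$.

The second relation gives $M=TN=TA$. If $xa+yb=0$, then applying $\ell_x$ and $\ell_y$ gives $a=b=0$. This proves bijectivity.

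By (2.5), $D_{h,a}=0$ and $D_{a,t}=D_{h,(ha)t}=0$. So $\ell_a$ supercommutes with $\ell_S$, and consequently it preserves $A$. Clearly $1\in A$. $\square$

## §3. The coordinate superalgebra

Keep the hypotheses of Proposition 2.6. We already know that $a(mb)=m(ab)$ for $m\in S$, and the Peirce relations give $(ha)(hb)=ab$. Since $(ha)(tb)\in M$, there are unique elements $[a,b]_{st}\in A$, linear in $s$ and $t$, with
$$(ha)(tb)=x[a,b]_{yt}-y[a,b]_{xt}.$$

The derivation $\partial_s$ acts by
$$\partial_sa=0,\qquad\partial_s(ha)=-sa,\qquad\partial_s(ta)=\omega(s,t)a.$$
Applying $\partial_t$ to $(ha)(hb)=ab$ gives $(ha)(tb)=-(hb)(ta)$, so $[a,b]_{st}$ is skew in $a,b$. Applying $\partial_s$ to the formula for $(ha)(tb)$ gives
$$-(sa)(tb)+\omega(s,t)h(ab)=-[a,b]_{st}.$$
Since $(sa)(tb)=-(tb)(sa)$, it follows that $[a,b]_{st}$ is symmetric in $s,t$.

Write $+,0,-$ for the indices $xx,xy,yy$. The multiplication in $J$ is then
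$$\begin{aligned}a(mb)&=m(ab),&(ha)(hb)&=ab,\\(ha)(tb)&=x[a,b]_{yt}-y[a,b]_{xt},\qquad&(sa)(tb)&=\omega(s,t)h(ab)+[a,b]_{st}.\end{aligned}\tag{3.1}$$
These formulas have the same form in every symplectic basis of $T$. For any net superalgebra $A$, let $J(A)$ denote $S\otimes A$ with the supercommutative product (3.1).

To obtain (N1), note that $[a,1]_{st}=0$ by (2.7), and consider the even derivation $D_{s,ta}=\ell_s\ell_{ta}+\ell_{ta}\ell_s$. By (3.1) it annihilates $S$, and
$$D_{s,ta}b=s(t(ab))+\omega(t,s)h(ab)+[a,b]_{ts}=[a,b]_{st}.$$
Therefore
$$D_{s,ta}(mb)=m[a,b]_{st}.\tag{3.2}$$
Applying this derivation to the first and last formulas of (3.1) yields (N1).

**Lemma 3.3.** *Condition (N1) implies, for all labels $i,j$, that*

(a) $[a,[b,c]_i]_j=[a,[b,c]_j]_i$;

(b) $[a,[b,c]_i]_j+[b,[c,a]_i]_j+[c,[a,b]_i]_j=0$;

(c) $[a,b]_i[c,d]_j=[a,b]_j[c,d]_i$.

*Proof.* Put $P_{ij}(a)=[a,[b,c]_j]_i$, and define $P_{ij}(b)$ and $P_{ij}(c)$ by cyclic permutation. Condition (N1) says that $P_{ij}(a)+P_{ji}(b)+P_{ji}(c)=0$. So $P=P_{ij}-P_{ji}$ satisfies $P(a)=P(b)+P(c)$ and the cyclic permutations of this equation. This forces $P=0$, which proves (a) and (b).

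Let $G(a,b,c,d)$ be the difference of the two sides of (c). Expanding $[c,[a,bd]_i]_j$ and using (a) gives $G(a,b,c,d)=-G(a,d,c,b)$. As $G$ is also skew in $a,b$ and in $c,d$, it is alternating. But $G(c,d,a,b)=-G(a,b,c,d)$ by commutativity, and this permutation is even. Hence $G=0$. $\square$

By (2.5), $D_{a,c}=D_{ha,hc}$. Apply both sides to $xb$ and compare the components in $xA$:
$$a(cb)-c(ab)=[a,[c,b]_0]_0-[c,[a,b]_0]_0-[a,[c,b]_+]_-+[c,[a,b]_+]_-.$$
By Lemma 3.3(b), the right side is $[[a,c]_0,b]_0-[[a,c]_+,b]_-$. This is (N2). Thus $A$ is a net superalgebra and $J=J(A)$.

For the converse we need associative models. Let
$$\mathcal O=\mathbb F[u_+,u_0,u_-]/(u_0^2-u_+u_--1).$$
A unital associative $\mathcal O$-superalgebra $R$ becomes a net superalgebra $R^{\rm net}$ under
$$ab=\tfrac12(a*b+b*a),\qquad[a,b]_i=\tfrac12u_i(a*b-b*a).\tag{3.4}$$
Here (N1) is immediate. Condition (N2) is the familiar formula $(ab)c-a(bc)=\frac14[b,[a,c]]$, with ordinary commutators on the right.

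Let $Q$ be the Clifford superalgebra over $\mathcal O$ with odd generators $x,y$ and relations
$$x*x=u_+,\qquad y*y=u_-,\qquad x*y+y*x=2u_0.$$
(Compare the universal envelope of $S$ in [MZ].) It has basis $1,h,x,y$, where $h=x*y-u_0$, and
$$h*h=1,\qquad h*x=-x*h=u_0x-u_+y,\qquad h*y=-y*h=u_-x-u_0y.$$
Comparison with (3.1) gives
$$J(R^{\rm net})=(Q\otimes_{\mathcal O}R)^+.\tag{3.5}$$
If $u_+$ is invertible in $R$, then $Q\otimes_{\mathcal O}R\cong M_{1,1}(R)$, by means of $h\mapsto E_{1,1}-E_{2,2}$ and $x\mapsto E_{1,2}+u_+E_{2,1}$.

**Proposition 3.6.** *Every net superalgebra is a homomorphic image of a unital net subsuperalgebra of $R^{\rm net}$, for some free associative $\mathcal O$-superalgebra $R$. Moreover, permuting the labels of the brackets in a monomial does not change its value.*

*Proof.* Let $\mathcal N(n)$ be the multilinear part, in even variables $z_1,\dots,z_n$, of the free algebra defined by (N1) and (N2). We show that the map $\psi:\mathcal N(n)\to\mathcal O\langle z_1,\dots,z_n\rangle$ given by (3.4) is injective.

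Let $\mathcal N^k$ be the span of the monomials with at least $k$ brackets, so that $\mathcal N^n=0$. By (N1), a monomial with $k$ brackets is a combination of products of pure bracket monomials, with $k$ brackets in all. Modulo $\mathcal N^{k+1}$, the following operations are allowed.

- The factors may be reordered and reassociated, by (N2).
- Labels may be permuted within a factor, by Lemma 3.3(a), and between factors, by Lemma 3.3(c).
- Each factor may be rewritten using the Jacobi identity, by Lemma 3.3(b).

For each nonempty set of variables, fix a monomial basis of the multilinear Lie elements in those variables. Let $w$ run over the products of basis monomials whose variables partition $\{z_1,\dots,z_n\}$, each product taken in one fixed order and association. If $w$ has $k$ brackets and $\mu$ is a monomial of degree $k$ in the $u_i$, let $w(\mu)$ be $w$ labelled in one fixed way by the factors of $\mu$. By the operations above, the elements $w(\mu)$ span $\mathcal N(n)$.

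Now $\psi(w(\mu))=\mu\,w^\circ$, where $w^\circ\in\mathbb F\langle z_1,\dots,z_n\rangle$ is $w$ evaluated with the Jordan product and half the commutator. Up to a nonzero scalar, $w^\circ$ is a Poincaré–Birkhoff–Witt basis element plus products with fewer Lie factors. So the $w^\circ$ are linearly independent. The monomials $\mu$ of a fixed degree are linearly independent in $\mathcal O$, since no nonzero homogeneous polynomial is divisible by $u_0^2-u_+u_--1$. Thus the $\psi(w(\mu))$ are linearly independent, and $\psi$ is injective.

The assertion about labels follows, since $\psi$ does not see their positions.

Given $A$, let $R$ be the free associative $\mathcal O$-superalgebra on a copy $X$ of the superspace $A$. Let $A'\subseteq R^{\rm net}$ be generated by $1$ and $X$. Taking $S_n$-coinvariants is exact in characteristic zero, so
$$A'=\mathbb F1\oplus\bigoplus_{n\geq1}\mathcal N(n)\otimes_{S_n}X^{\otimes n}.$$
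Evaluation of monomials maps $A'$ homomorphically onto $A$. $\square$

**Theorem 3.7.** *The Jordan superalgebras that contain $S$ with the same unit and satisfy (2.4) are exactly the $J(A)$, where $A$ is a net superalgebra. Each of them is the image of a special Jordan superalgebra containing $S$, under a homomorphism that is the identity on $S$.*

*Proof.* Necessity was proved above. Given $A$, take $A'$ as in Proposition 3.6. By (3.5), $J(A')$ is a special Jordan superalgebra. Its image $J(A)$ is therefore Jordan, and (2.4) follows at once from (3.1). $\square$

## §4. The structure of the A(1,1)-graded Lie superalgebras

It remains to express $\{J,J\}$ in terms of $A$, for $J=J(A)$. The grading $J=N\oplus M$ splits it into $\{N,M\}$ and $\{N,N\}+\{M,M\}$. By (2.5), the first summand is $\{h,M\}$. It is a copy of $T\otimes A$ and meets the center trivially, since $D_{h,m}h=-m$.

To describe the second summand, let $\mathcal D(A)$ be generated by symbols $\rho(a,b)$ and $\iota_i(a)$, where $\rho$ is bilinear and super skew symmetric and each $\iota_i$ is linear. Put
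$$\begin{aligned}\Gamma_i(a,b,c)&=\rho([a,b]_i,c)+\rho([b,c]_i,a)+\rho([c,a]_i,b),\\W_{ij}(a,b;c)&=\iota_i([a,b]_jc)-\iota_j([a,b]_ic).\end{aligned}$$
The defining relations of $\mathcal D(A)$ are
$$\rho(ab,c)+\rho(bc,a)+\rho(ca,b)=0,\tag{4.1}$$
$$\Gamma_++2W_{+0}=0,\qquad\Gamma_0+W_{+-}=0,\qquad\Gamma_-+2W_{0-}=0.\tag{4.2}$$

**Proposition 4.3.** *The assignments $\rho(a,b)\mapsto\{ha,b\}$ and $\iota_{st}(a)\mapsto\{s,ta\}$ define an isomorphism from $\mathcal D(A)$ onto $\{N,N\}+\{M,M\}$.*

*Proof.* We determine the cyclic maps $\beta$ with $\beta(N,M)=0$. Only triples in $N\times N\times N$ and $N\times M\times M$ impose conditions.

By (2.5), the first kind of triple says exactly that
$$\beta(a,b)=\beta(ha,hb)=:\sigma(a,b),\qquad\beta(ha,b)=\beta(a,hb)=:\rho(a,b),$$
where $\sigma$ and $\rho$ are skew and both satisfy (4.1). In particular $\rho(1,A)=0$.

Put $\iota_{st}(b)=\beta(s,tb)$. The triple $(a,s,tb)$ in (2.1) gives
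$$\beta(sa,tb)=\omega(s,t)\rho(a,b)+\iota_{st}(ab).$$
Taking $b=1$ shows that $\iota_{st}=\iota_{ts}$. In view of (4.1), the triples $(c,sa,tb)$ now amount to
$$\iota_i\big((ac)b-a(cb)\big)=\sigma(c,[a,b]_i).\tag{4.4}$$
The triples $(hc,sa,tb)$, for $(s,t)=(x,x),(y,y),(x,y)$, give respectively
$$\begin{aligned}&\Gamma_+(a,b,c)+W_{+0}(c,a;b)-W_{+0}(c,b;a)=0,\\&\Gamma_-(a,b,c)+W_{0-}(c,a;b)-W_{0-}(c,b;a)=0,\\&\Gamma_0(a,b,c)+\iota_0([c,ab]_0)-\iota_-([c,a]_+b)-\iota_+(a[c,b]_-)=\sigma(c,ab).\end{aligned}\tag{4.5}$$

Setting $a=1$, and then $b=1$, in (4.5) yields
$$W_{ij}(\cdot,\cdot\,;1)=0,\qquad\sigma(c,b)=\iota_0([c,b]_0)-\iota_+([c,b]_-).$$
By the Leibniz rule,
$$W_{ij}(c,a;b)+W_{ij}(c,b;a)=W_{ij}(c,ab;1)=0.$$
With these substitutions, (4.5) becomes (4.2).

Conversely, assume (4.1) and (4.2), and define $\sigma$ by the formula just found. Taking $c=1$ in (4.2) gives $W_{ij}(\cdot,\cdot\,;1)=0$, and (4.5) follows. The Leibniz rule shows that $\sigma$ satisfies (4.1). Finally, by (N2) the left side of (4.4) is
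$$\iota_i\big([c,[a,b]_0]_0-[c,[a,b]_+]_-\big).$$
The relation $W_{ij}(\cdot,\cdot\,;1)=0$ and Lemma 3.3(a) allow us to permute the three labels in each term. This turns the expression into $\sigma(c,[a,b]_i)$. $\square$

We can now read off the center. By (3.2), $\iota_i(c)$ kills $S$ and acts on $A$ as $[c,\cdot\,]_i$. The element $\rho(a,b)$ acts as $D_{ha,b}$, so
$$h\mapsto0,\qquad t\mapsto(ha)(tb),\qquad c\mapsto h\big([c,[b,a]_0]_0-[c,[b,a]_+]_-\big).$$
Since $S$ and $A$ generate $J$, the center of $\widehat{\mathcal T}(J(A))$ is
$$\mathcal Z(A)=\Big\{\sum_k\rho(a_k,b_k)+\sum_i\iota_i(c_i)\ \Big|\ \sum_k[a_k,b_k]_j=0\text{ for each }j,\ \ \sum_i[c_i,\cdot\,]_i=0\Big\}.$$

Combining this with Lemma 2.3 and Theorem 3.7 proves the main result.

**Theorem 4.6.** *Let $\mathbb F$ be a field of characteristic zero. For a net superalgebra $A$, let*
$$\widehat{\mathfrak L}(A)=\widehat{\mathcal T}(J(A))=(\mathfrak g\otimes A)\oplus\mathcal D(A),$$
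*with multiplication determined by (2.2) and (3.1). Then:*

- *The centrally A$(1,1)$-graded Lie superalgebras are exactly the quotients $\widehat{\mathfrak L}(A)/C$, where $A$ is a net superalgebra and $C$ is a graded subspace of $\mathcal Z(A)$.*
- *The A$(1,1)$-graded Lie superalgebras of Definition 1.1 are exactly the quotients for which $C$ contains $\iota_+(1)$, $\iota_0(1)$ and $\iota_-(1)$.*
- *The pair $(A,C)$ is determined up to isomorphism by the Lie superalgebra together with the covering $\tilde{\mathfrak g}\to\mathfrak g$ of its grading subsuperalgebra.*

**Remark 4.7.** If all brackets vanish, then $A$ is supercommutative and associative, and we obtain the covers of $\mathfrak g\otimes A$, as in [BE, Cor. 4.4]. If only $[\,,\,]_0$ is nonzero, we obtain the superalgebras centrally isogenous to $\mathfrak{sl}_{2,2}(R)$. In that case $\iota_+$ and $\iota_-$ contribute two copies of $R/[R,R]R$ to the center, in agreement with [GL].

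In general all three brackets are needed. For example, let $A$ have even basis $1,v,w,z_+,z_0,z_-$, with $[v,w]_i=z_i=-[w,v]_i$. Let $1$ be the unit, and let all other products and brackets of basis elements vanish. This is a net superalgebra whose brackets are linearly independent, so no change of basis in $T$ removes any of them.

**Corollary 4.8.** *Let $m\ge n\ge0$ and $m+n\ge1$. Modulo its center, every A$(m,n)$-graded Lie superalgebra is a homomorphic image of a subsuperalgebra of $\mathfrak{sl}_{m+1,n+1}(R)$, for some unital associative superalgebra $R$.*

*Proof.* For $(m,n)\ne(1,1)$, use [BE] and [BEM]. For $m=n=1$, take $A'$ as in Proposition 3.6 and invert $u_+$ in the free $\mathcal O$-superalgebra. Then $J'=J(A')\subseteq M_{1,1}(R)^+$ for the resulting $R$. The perfect subsuperalgebra $(\mathfrak{sl}_2\otimes J')\oplus(I\otimes[J',J'])$ of $\mathfrak{gl}_{2,2}(R)$ maps onto $\mathcal T(J')$, and hence onto $\mathcal T(J(A))$. $\square$

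## §5. Simple A(1,1)-graded Lie superalgebras

Recall that the Kantor double [Kan] of a Poisson superalgebra $B$ with bracket $[\,,\,]$ is $\operatorname{Kan}(B)=B\oplus Bx$. Here $x$ is odd, $f(gx)=(fg)x$, and $(fx)(gx)=(-1)^{\bar g}[f,g]$.

Next, let $R$ be a unital simple associative superalgebra with a superinvolution $\tau$ that moves some even central element. Choose an even central $\delta\neq0$ with $\tau\delta=-\delta$, and let $\mathcal O$ act on $R$ by
$$(u_+,u_0,u_-)=(\delta^{-1},0,-\delta).$$
Since $\tau u_i=-u_i$, the map $\tau$ extends to a superinvolution $\tilde\tau$ of $Q\otimes_{\mathcal O}R\cong M_{1,1}(R)$ that fixes $x$, $y$ and $h$. The symmetric elements $H(R,\tau)$ form a net subsuperalgebra of $R^{\rm net}$, and $J(H(R,\tau))=H(M_{1,1}(R),\tilde\tau)$.

**Theorem 5.1.** *The simple A$(1,1)$-graded Lie superalgebras are exactly the $\mathcal T(J)$, where $J$ is one of the following:*

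(a) *$M_{1,1}(R)^+$, with $R$ a unital simple associative superalgebra;*

(b) *$H(M_{1,1}(R),\tilde\tau)$, with $(R,\tau)$ as above;*

(c) *$\operatorname{Kan}(\Lambda(y)\otimes P)$, with $P$ a unital simple Poisson superalgebra and $\Lambda(y)$ the Grassmann Poisson superalgebra on one generator, $[y,y]=-1$.*

*Proof.* The projections in Proposition 2.6 are polynomials in $\ell_S$. Together with (2.7) and (3.1), this shows that the ideals of $J(A)$ are the spaces $S\otimes I$, where $I$ is an ideal for all four operations of $A$. So we must find the simple net superalgebras.

Let $A$ be simple, and let $K$ consist of the even elements whose brackets with $A$ all vanish. By (N2), elements of $K$ associate with everything. For $\lambda\in K$, the kernel and image of multiplication by $\lambda$ are ideals. Hence $K$ is a field, and all operations are $K$-bilinear.

Suppose that $[A,A]_i\ne0$ for some $i$. The values of the monomials involving the label $i$ span a nonzero ideal, so $1$ is a sum of even values of such monomials. Change one label $i$ to $j$ in each summand, and call the resulting sum $\lambda_j$. Permuting labels by Proposition 3.6, we get
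$$[a,b]_j=1\cdot[a,b]_j=\lambda_j[a,b]_i,\qquad[\lambda_j,a]_i=[1,a]_j=0.$$
These relations imply $\lambda_j\in K$.

Thus $(\lambda_{st})$ is a nonzero symmetric bilinear form on $K\otimes T$. Choose a symplectic basis $x,y$ that is orthogonal for this form, with $x$ nonisotropic. Then, for some $\theta\in K$,
$$[\,,\,]_0=0,\qquad[\,,\,]_-=-\theta[\,,\,]_+,\qquad(ab)c-a(bc)=\theta[b,[a,c]_+]_+.$$
If all brackets vanish, the same holds with $\theta=0$. There are three cases.

If $\theta=0$, then $A$ is a simple Poisson superalgebra. In (3.1), $B=A\oplus yA$ is the associative subsuperalgebra $\Lambda(y)\otimes A$, and $Bx=xA\oplus hA$ with $(ya)x=-ha$. The remaining products are those of $\operatorname{Kan}(B)$. This is (c).

If $\theta=\delta^2$ with $0\neq\delta\in K$, put $a*b=ab+\delta[a,b]_+$. By the Leibniz and Jacobi identities, the associator of $*$ is
$$(ab)c-a(bc)-\delta^2[b,[a,c]_+]_+=0.$$
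So $R=(A,*)$ is associative, and it has the same ideals as $A$. Also $A=R^{\rm net}$ for $(u_+,u_0,u_-)=(\delta^{-1},0,-\delta)$. Now (3.5) gives (a).

If $\theta$ is not a square in $K$, make the same construction on $R=A\otimes_KK(\delta)$, where $\delta^2=\theta$. Conjugation of $K(\delta)$ is a superinvolution $\tau$ of $R$ with $H(R,\tau)=A$. The $\tau$-stable ideals of $R$ come from ideals of $A$. Hence a proper nonzero ideal $I$ would give $R=I\oplus\tau I$. This is impossible, because the even center of $R$ is the field $K(\delta)$. So $R$ is simple, and we have (b).

Conversely, the same correspondences of ideals show that each $J$ in the list is $J(A)$ for a simple $A$. $\square$

All these Jordan superalgebras lie in the families of the Cantarini–Kac conjecture on simple Jordan superalgebras ([CK]; see [SZ] for recent progress). Theorem 5.1 requires no finiteness assumption.

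## §6. Gradings in the wide sense

The representation of $J$ in Theorem 3.7 can fail without (2.4), even in finite dimensions.

**Theorem 6.1.** *Over $\mathbb C$ there is a finite-dimensional Lie superalgebra, A$(1,1)$-graded in the wide sense, whose Jordan superalgebra $J$ has the following property: no special Jordan superalgebra containing $S$ with the same unit maps onto $J$ by a homomorphism that is the identity on $S$.*

*Proof.* Let $\hat{\mathfrak g}=\widehat{\mathfrak L}(\mathbb C)$, whose center has basis $\iota_+(1),\iota_0(1),\iota_-(1)$. Let $\mathfrak s=\mathfrak{sl}_2\oplus\mathfrak{sl}_2\subseteq\hat{\mathfrak g}_{\bar0}$, with natural modules $U$ and $U'$. Choose central characters $\chi^1,\chi^2,\chi^3$ whose nine coordinates are algebraically independent over $\mathbb Q$.

Let $\chi$ be the sum of a nonempty subset of these characters. After twisting by an element of $\mathrm{SL}(T)$, a module with central character $\chi$ becomes an $\mathfrak{sl}_{2,2}$-module. The identity matrix acts on it by a transcendental scalar $c$, where $c^2=4(\chi_0^2-\chi_+\chi_-)$.

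A finite-dimensional module of this kind is a quotient of one induced from the even part, and the latter extends to $\mathfrak{gl}_{2,2}$. Since $c\notin\mathbb Z$, all its composition factors are typical. By Kac's theorem [K], it is a direct sum of simple Kac modules. These stay simple over $\mathfrak{sl}_{2,2}$, because every nonzero submodule contains the lowest graded component.

Thus the finite-dimensional modules with central character $\chi$ are completely reducible. Up to parity, the simple ones are modules $\mathcal K_\chi(V)$, one for each simple $\mathfrak s$-module $V$. Over $\mathfrak s$ we have $\mathcal K_\chi(V)\cong\Lambda\otimes V$, where
$$\Lambda=\Lambda(U\otimes U')=\mathbb C^2\oplus\Lambda',\qquad\Lambda'=(U\otimes U')^{\oplus2}\oplus S^2U\oplus S^2U'.$$
Comparing characters, a module isomorphic to $\Lambda\otimes X$ over $\mathfrak s$ contains $\mathcal K_\chi(\mathbb C)$ with multiplicity $\dim X^{\mathfrak s}$.

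Put $P_k=\mathcal K_{\chi^k}(\mathbb C)$. Take the free Lie superalgebra on $P_1\oplus P_2\oplus P_3$ and factor out all monomials with a repeated index. Then factor out the ideal generated by all submodules $\mathcal K_\chi(V)$ with $V\ne\mathbb C$. Call the result $\mathfrak n$.

Before the second quotient, the component of degree $(1,1,1)$ consists of two copies of $P_1\otimes P_2\otimes P_3$. It therefore contains
$$2\dim(\Lambda\otimes\Lambda)^{\mathfrak s}=20$$
summands $\mathcal K_\chi(\mathbb C)$. Each of the three components of degree two removes at most $\dim(\Lambda'\otimes\Lambda)^{\mathfrak s}=6$ of them. Hence $\mathfrak n_{(1,1,1)}\ne0$.

The weights of $\Lambda$ are $0$ and the roots, and every simple summand of $\mathfrak n$ is generated by root vectors. So $L=\hat{\mathfrak g}\ltimes\mathfrak n$ is graded in the wide sense. Its Jordan superalgebra $J$ is generated by $S$ and the subspaces $J_k$ corresponding to the $P_k$. As $\mathfrak n_{(1,1,1)}\neq0$, some Jordan monomial $w(a_1,a_2,a_3)$, trilinear and with coefficients in $S$, is nonzero for suitable $a_k\in J_k$.

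Suppose that $J'\subseteq R^+$ maps onto $J$ as in the statement. We may assume that $S$ contains the unit of $R$. Put
$$u_+=x*x,\qquad u_-=y*y,\qquad u_0=\tfrac12(x*y+y*x).$$
Then $D_{s,t}=\frac12\operatorname{ad}u_{st}$ on $J'$. These derivations kill $S$, so the $u_i$ commute with $S$ and with one another. Also
$$u_+*u_-=(x*y)*(y*x)=(u_0+h)*(u_0-h)=u_0^2-1.$$
Thus the $u_i$ satisfy the relation defining $\mathcal O$.

In $R$, the monomial $w$ is a sum of words
$$r_0*a_{\pi1}*r_1*a_{\pi2}*r_2*a_{\pi3}*r_3,$$
where $\pi$ is a permutation and the $r_j$ commute with the $u_i$. The ring $\mathcal O^{\otimes4}$ acts on such words by insertion in the four gaps. Applying $\frac12\operatorname{ad}u_i$ to one of the three arguments corresponds to an element of this ring. The ring has transcendence degree $8$, so these nine elements satisfy a nonzero polynomial with rational coefficients.

Let $f$ be the product of the resulting polynomials over the six permutations $\pi$. Then $w$ vanishes after we apply $f$ to the nine derivations acting on its arguments. This holds in $J'$, and hence in $J$. For $a_k\in J_k$ it says that
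$$f(\chi^1,\chi^2,\chi^3)\,w(a_1,a_2,a_3)=0.$$
The scalar is nonzero by algebraic independence, a contradiction. $\square$

Coordinates for gradings in the wide sense must therefore allow for triple products that no associative model containing $S$ produces. Finding such coordinates remains open.
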